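# Forgetting of the initial condition for a misspecified filter in general state-space hidden Markov chains: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the filters that converge exponentially fast to a stationary regime when they are fed with stationary ergodic data, which need not come from the model. The condition is that killing the hidden chain at its regeneration times strictly lowers the log-likelihood rate. For signals with a positive continuous transition density, we deduce how much misspecification a filter tolerates. It forgets exponentially fast whenever the relative entropy rate of the data is below a constant that depends only on the signal. This constant is optimal for every such signal.

## 1. Introduction and Notation

Let $\{X_t\}_{t\ge0}$ be a Markov chain with kernel $Q$ on a space $\mathsf X$ with a countably generated $\sigma$-algebra. In the associated hidden Markov model, the observation at time $t$ has density $g(X_t,\cdot)$ with respect to a fixed $\sigma$-finite measure. Given an initial distribution $\xi$ and data $Y_0,\dots,Y_n$, the filter is

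$$
\phi_{\xi,n}(A)=\frac{\mathrm E_\xi\big[\mathbf 1_A(X_n)\prod_{t=0}^n g(X_t,Y_t)\big]}{\mathrm E_\xi\big[\prod_{t=0}^n g(X_t,Y_t)\big]},
$$

where $\mathrm E_\xi$ integrates over the chain only. The denominator is the likelihood.

We do not assume that the model generated the data. Throughout, $\{Y_t\}_{t\in\mathbb Z}$ is an arbitrary stationary ergodic process with law $\mathrm P^\star$, and "a.s." refers to $\mathrm P^\star$. This is the usual situation in applications. It also arises in the study of maximum likelihood, where the filter is run at every value of the parameter. We ask when $\phi_{\xi,n}$ approaches, exponentially fast, a stationary sequence that does not depend on $\xi$.

For a correctly specified model, the qualitative theory goes back to Ocone and Pardoux (1996). Van Handel (2009) proved that ergodicity of the signal in total variation and positivity of $g$ imply forgetting. His argument gives no rate, and it uses the fact that the filter is a true conditional distribution.

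For arbitrary data, Atar and Zeitouni (1997) and Del Moral and Guionnet (2001) obtained exponential forgetting when $Q(x,\cdot)$ lies between two multiples of a fixed measure. Douc, Moulines and Ritov (2009) went further by coupling two copies of the conditional chain. They covered, among other models, autoregressions with Gaussian or strongly unimodal noise.

Another approach localizes the two-sided bound. It was introduced by Kleptsyna and Veretennikov (2008) and developed by Douc, Fort, Moulines and Priouret (2009), Douc and Moulines (2012) and Whiteley (2013). See González et al. (2026) for recent work on misspecified filters. All these conditions are sufficient only. The general ones for misspecified data require, in effect, that staying outside large sets be arbitrarily costly. To our knowledge, no characterization has been given.

One might hope that a sufficiently ergodic signal makes such requirements superfluous. It does not.

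**Example 1.** Let $\mathsf X=\{0,1,\dots\}$ and $Q(x,0)=Q(x,x+1)=1/2$, so that Doeblin's condition holds. Take binary observations with $g(x,1)=w(x)/2$, where $w(0)=1/28$ and $w(x)=x^2/(x+1)^2$ for $x\ge1$. The likelihood is bounded away from zero. Let $Y_t\equiv1$.

Split a path started at $1$ into increasing runs. The product of $w$ over a run of $l$ points is $(l+1)^{-2}$ for the first run and $l^{-2}/28$ for the others. Since $\sum_{0<l<N}l^{-2}(N-l)^{-2}\le14N^{-2}$, the products over all paths up to time $n$ sum to at most $2(n+1)^{-2}$. The path that never returns to $0$ contributes $(n+2)^{-2}$. Hence $\phi_{\delta_1,n}(\{n+1\})\ge1/8$, while $\phi_{\delta_0,n}(\{n+1\})=0$. The filter never forgets.

In this example, a signal that never regenerates explains the data, on the exponential scale, as well as any other. Our main result, Theorem 4, shows that this is the only obstruction. Suppose that $Q\ge\sigma\otimes\nu$. Under irreducibility and logarithmic moment conditions,

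> the filter converges exponentially fast to a stationary regime if and only if replacing $Q$ by $Q-\frac12\sigma\otimes\nu$ strictly lowers the log-likelihood rate.

The theorem also determines exactly which initial distributions are forgotten.

Section 4 makes the criterion explicit for models such as

$$
X_t=a(X_{t-1})+U_t,\qquad Y_t=b(X_t)+V_t. \tag{1}
$$

Let $\kappa(Q)$ be the exponential cost, for the signal alone, of avoiding large compact sets. The filter is stable whenever the relative entropy rate of the data with respect to the model is below $\kappa(Q)$. No larger constant has this property (Theorem 7).

Several ideas come from earlier work. When $g$ does not depend on $x$, Theorem 4 reduces to the theorems of Kendall (1959) and Nummelin and Tuominen (1982), and we use the splitting technique of Nummelin (1984). For a single countable matrix, strict monotonicity of the growth rate is a known form of strong positive recurrence (Gurevich and Savchenko, 1998; Sarig, 2001). Two independent copies are used in the filtering papers above, and by Giacomin and Toninelli (2006) for localized polymers. The generating functions behind Kendall's theorem are not available when the kernels change with the data. We replace them by estimates at times selected by the data.

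## 2. Notations and definitions

Let $T$ be the shift on the data. A sequence is called *stationary* if it has the form $W_t=W_0\circ T^t$. We write $\|\phi-\phi'\|=\sup_A|\phi(A)-\phi'(A)|$. A sequence $a_n\ge0$ is *exponentially small* if $\limsup n^{-1}\log a_n<0$. Suprema over $x$ are assumed measurable.

Put

$$
L_t(x,dx')=Q(x,dx')g(x',Y_t),\qquad L_{s,t}=L_{s+1}\cdots L_t,\qquad F_{s,t}(\mu)=\frac{\mu L_{s,t}}{\mu L_{s,t}1}.
$$

Here $L_{s,s}$ is the identity, and $\mu$ always denotes a nonzero finite measure. Thus $\phi_{\xi,n}=F_{0,n}(\hat\xi)$, where $\hat\xi(dx)=\xi(dx)g(x,Y_0)$. We make three assumptions.

**(A1)** $L_t1\le\bar g_t$ for a stationary sequence with $\mathrm E^\star\log^+\bar g_0<\infty$.

**(A2)** $L_t\ge\sigma_t\otimes\nu_t$ for stationary sequences of functions $\sigma_t\ge0$ and probability measures $\nu_t$, with $\mathrm E^\star\log^-\nu_0(\sigma_1)<\infty$.

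**(A3)** A.s., for every $x$ there is $n\ge1$ with $L_{0,n-1}\sigma_n(x)>0$.

For instance, suppose that $g>0$, that $Q\ge\sigma\otimes\nu$, and that $\sum_nQ^n\sigma>0$ everywhere. Write $g_t=g(\cdot,Y_t)$. If $\log^+\sup_xg_0(x)$ and $\log^-\nu(g_0\sigma)$ are integrable, the assumptions hold with $\sigma_t=\nu(g_t)\sigma$ and $\nu_t=g_t\nu/\nu(g_t)$. The signal need not be recurrent.

**Definition 1 (Log-likelihood rates).** Let $L_t^-=L_t-\frac12\sigma_t\otimes\nu_t$, and set

$$
\ell(\mu)=\limsup_n\frac1n\log\mu L_{0,n}1,\qquad \ell^-(\mu)=\limsup_n\frac1n\log\mu L^-_{0,n}1 .
$$

We write $\ell=\ell(\nu_0)$ and $\ell^-=\ell^-(\nu_0)$.

**Definition 2 (Geometric ergodicity).** The filter is *geometrically ergodic* if there is a stationary sequence of probability measures $\Phi_t$ such that $\|F_{-n,0}(\nu_{-n})-\Phi_0\|$ is a.s. exponentially small. In that case, $\mu$ is *forgotten* if $\|F_{0,n}(\mu)-\Phi_n\|$ is exponentially small. An initial distribution $\xi$ is forgotten if $\hat\xi$ is.

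In words, the filter computed from the last $n$ observations converges exponentially fast as $n\to\infty$. If $\xi$ and $\xi'$ are forgotten, then $\|\phi_{\xi,n}-\phi_{\xi',n}\|$ is exponentially small.

**Remark 1.** Section 3 holds for any stationary sequence of kernels satisfying (A1)–(A3). An $m$-step minorization is therefore handled by grouping $m$ kernels, on each ergodic component of $T^m$. Some drifting data are also covered. If $a(x)=Ax$ and $b(x)=x$ in (1), the kernels in the coordinates $x-Y_t$ involve only $Y_t-AY_{t-1}$, and only this sequence has to be stationary and ergodic.

## 3. The regeneration construction and the criterion

We assume (A1)–(A3) throughout this section.

### 3.1. Regeneration times and coupling

Let $R_t=L_t-\sigma_t\otimes\nu_t$. For $s<t$ put

$$
u(s,t)=\nu_sL_{s,t-1}\sigma_t,\qquad f(s,t)=\nu_sR_{s,t-1}\sigma_t,
$$

and let $u(s,s)=1$. For $s\le t$ put

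$$
z(s,t)=\nu_sL_{s,t}1,\qquad z^-(s,t)=\nu_sL^-_{s,t}1,\qquad r(s,t)=\nu_sR_{s,t}1 .
$$

By (A2), $u$ is a.s. positive. For $s\le t\le v$ we have

$$
u(s,t)u(t,v)\le u(s,v),\qquad u(s,t)z(t,v)\le z(s,v),\qquad f\le2z^-,\qquad r\le z^- . \tag{2}
$$

**Lemma 1.** *The rates $\ell$ and $\ell^-$ are a.s. finite constants. The following hold a.s.*

*(a) $\sup_{-n\le s\le t\le n}\{\log z(s,t)-\ell\,(t-s)\}=o(n)$, and likewise for $z^-$ and $\ell^-$.*

*(b) For every $\mu$, we have $\ell^-\le\ell^-(\mu)$ and $\ell\le\ell(\mu)\le\max\{\ell,\ell^-(\mu)\}$. In particular, $\ell^-(\mu)<\ell(\mu)$ if and only if $\ell^-(\mu)<\ell$.*

*(c) If $\ell^-<\ell$, then $n^{-1}\log u(0,n)$ and $n^{-1}\log u(-n,0)$ converge to $\ell$.*

The proof is in Section 5.1.

Fix the data, an interval $[a,b]$ and a measure $\mu$. In $\mu L_{a,b}1$, expand each $L_t$ as $R_t+\sigma_t\otimes\nu_t$. Let $S\subset(a,b]$ be the set of times at which the second term is chosen. The set $S=\{t_1<\dots<t_m\}$ has weight

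$$
(\mu R_{a,t_1-1}\sigma_{t_1})\,f(t_1,t_2)\cdots f(t_{m-1},t_m)\,r(t_m,b),
$$

and the empty set has weight $\mu R_{a,b}1$. After division by $\mu L_{a,b}1$, these weights give the posterior law of the *regeneration times*. Keeping the states in the expansion gives a joint law of $S$ and the hidden path, under which $X_b$ has law $F_{a,b}(\mu)$.

The product form gives a *bridge property*. Conditionally on $s,t\in S$, the set $S\cap(s,t)$ is independent of the rest of $S$. It is empty with probability $f(s,t)/u(s,t)$. It contains a given $v\in(s,t)$ with probability $u(s,v)u(v,t)/u(s,t)$.

**Lemma 2.** *If $S$ and $S'$ are independent and correspond to $\mu$ and $\mu'$, then*
$$\|F_{a,b}(\mu)-F_{a,b}(\mu')\|\le\mathrm P(S\cap S'=\emptyset).$$

*Proof.* Given $\min(S\cap S')=t$, both terminal states have law $F_{t,b}(\nu_t)$. ∎

An *excursion* is an interval $(s,t]$ between consecutive points of $S$. A time is *$M$-covered* if it belongs to an excursion of length at most $M$. Multiplying $L_t$ and $\sigma_t$ by $e^{-\ell}$ changes neither the filter nor the law of $S$, so we may normalize $\ell$ to be zero.

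**Proposition 3.** *Assume $\ell^-<\ell=0$. The following holds a.s. Consider any intervals $[a,b]=[a_n,b_n]$ containing $0$ with $b-a=n$, and any measures $\mu=\mu_n$ such that, for some $\eta>0$,*

$$
\mu L^-_{a,t}1\le e^{-\eta(t-a)+o(n)}\ \text{ uniformly in }t\in[a,b],\qquad \mu L_{a,b}1\ge e^{-o(n)}. \tag{3}
$$

*(i) For every $\delta>0$ there is $M$ such that, except with exponentially small probability, all but $4\delta n$ times of $(a,b]$ are $M$-covered.*

*(ii) If $\mu'=\mu'_n$ also satisfies (3), then $\|F_{a,b}(\mu)-F_{a,b}(\mu')\|$ is exponentially small.*

The proof is in Section 5.2.

### 3.2. The criterion

**Theorem 4.** *The following are equivalent.*

*(i) The filter is geometrically ergodic.*

*(ii) There is a stationary sequence of probability measures $\Phi_t$ such that, a.s., $\|F_{0,n}(\delta_x)-\Phi_n\|$ is exponentially small for $\nu_0$-almost every $x$.*

*(iii) $\ell^-<\ell$.*

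*Neither these properties nor $\Phi$ depend on the minorization chosen in (A2)–(A3). Moreover, a.s. and simultaneously for all $\mu$,*

$$
\ell^-(\mu)<\ell(\mu)\iff\text{the filter is geometrically ergodic and }\mu\text{ is forgotten}. \tag{4}
$$

*Under (i), $\delta_x$ is forgotten for $\Phi_0$-almost every $x$. For every forgotten $\mu$, the sequence $\log\mu L_{0,n}1-\sum_{t=1}^n\log\Phi_{t-1}L_t1$ converges to a finite limit.*

The proof is in Section 5.3. In the instance described after (A3), every $\Phi_0$-null set is null for each $\nu Q^j$. Almost every point is then forgotten with respect to a maximal irreducibility measure of $Q$.

Since the condition is necessary, geometric ergodicity survives small perturbations, however it was established.

**Corollary 5.** *Suppose that the filter is geometrically ergodic. Let $L'_t$ be stationary kernels with $e^{-W_t}L_t\le L'_t\le e^{W_t}L_t$, where $W_t\ge0$ is stationary and $4\mathrm E^\star W_0<\ell-\ell^-$. Then the filter of $L'$ is geometrically ergodic.*

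*Proof.* Use the minorization $e^{-W_t}\sigma_t\otimes\nu_t$ for $L'_t$. Since $\frac12\sigma_t\otimes\nu_t\le L_t^-$,
$$(L'_t)^-\le(2e^{W_t}-e^{-W_t})L_t^-\le e^{3W_t}L_t^-.$$
Thus $\ell$ decreases by at most $\mathrm E^\star W_0$, and $\ell^-$ increases by at most $3\mathrm E^\star W_0$. ∎

**Remark 2.** The stationary limit is an essential part of (ii). Let $X_t=X_{t-1}/2+U_t$, where $U_t$ has a density of bounded variation and $\mathrm E\log^+|U_t|=\infty$, and let $g$ be uninformative. Any two point masses merge exponentially fast, but there is no stationary regime. We do not characterize this weaker form of merging, and we do not compute the optimal rate in Theorem 4.

## 4. Escape to infinity and tolerance to misspecification

We now make the following assumptions.

**(B1)** $\mathsf X$ is a locally compact separable metric space, and $Q(x,dx')=q(x,x')\lambda(dx')$ with $\lambda$ a Radon measure and $q$ continuous and positive.

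**(B2)** $g>0$ and $\mathrm E^\star\log^+\sup_xg(x,Y_0)<\infty$. For some compact $C_0$, $\mathrm E^\star\log^-\int_{C_0}g(x,Y_0)\lambda(dx)<\infty$.

For a compact $D\supset C_0$, let $q_D^-$ and $q_D^+$ be the minimum and maximum of $q$ on $D\times D$. Then (A1)–(A3) hold with

$$
(\sigma_t\otimes\nu_t)(x,dx')=q_D^-\mathbf 1_D(x)\mathbf 1_D(x')g(x',Y_t)\lambda(dx'). \tag{5}
$$

For an initial distribution $\xi$, we write $\ell(\xi)$ for $\ell(\hat\xi)$. Let $\xi_0$ be the normalized restriction of $\lambda$ to $C_0$. For $D=C_0$, the measure $\hat\xi_0$ is proportional to $\nu_0$, so $\ell=\ell(\xi_0)$.

### 4.1. The likelihood at infinity

Let $N_n(C)=\sum_{t=0}^n\mathbf 1_C(X_t)$, and define

$$
\ell_{C,\beta}(\xi)=\limsup_n\frac1n\log\mathrm E_\xi\Big[e^{-\beta N_n(C)}\prod_{t=0}^ng(X_t,Y_t)\Big],\qquad \ell_\infty(\xi)=\inf_{C,\beta}\ell_{C,\beta}(\xi).
$$

The infimum is over compact $C$ and $\beta>0$. It is the log-likelihood rate achieved by paths that spend almost all their time near infinity.

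**Theorem 6.** *Assume (B1)–(B2). A.s., for every $\xi$, the inequality $\ell_\infty(\xi)<\ell(\xi)$ holds if and only if the filter is geometrically ergodic and $\xi$ is forgotten. In particular, the filter is geometrically ergodic if and only if $\ell_\infty(\xi_0)<\ell$.*

### 4.2. The tolerance of a signal

Define

$$
\kappa_{C,\beta}(\xi)=-\limsup_n\frac1n\log\mathrm E_\xi e^{-\beta N_n(C)},\qquad \kappa(\xi)=\sup_{C,\beta}\kappa_{C,\beta}(\xi),\qquad \kappa(Q)=\sup_\xi\kappa(\xi).
$$

These quantities involve neither $g$ nor the data. Every $\xi Q$ dominates a multiple of $\xi_0$, so $\kappa(Q)=\kappa(\xi_0)$.

A drift condition gives a lower bound. Suppose that $V\ge1$, that $C$ is compact, and that

$$
QV\le e^{-\kappa}V+K\mathbf 1_C . \tag{6}
$$

Then $e^{-\beta\mathbf 1_C}QV\le e^{-\kappa}V$ for large $\beta$. Hence $\kappa(\xi)\ge\kappa$ whenever $\xi(V)<\infty$.

Suppose that $(Y_0,\dots,Y_n)$ has a density $p_n^\star$ with respect to the product reference measure. Put

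$$
H(\xi)=\limsup_n\frac1n\log p_n^\star(Y_0,\dots,Y_n)-\ell(\xi),\qquad H=H(\xi_0).
$$

When the limits exist, $H(\xi)$ is the almost sure relative entropy rate of the data with respect to the model. By Lemma 1(b), $H(\xi)\le H$.

**Theorem 7.** *Assume (B1).*

*(i) Let $g$ and the data satisfy (B2). If $H(\xi)<\kappa(\xi)$ a.s., the filter is geometrically ergodic and $\xi$ is a.s. forgotten. In particular, $H<\kappa(Q)$ implies geometric ergodicity.*

*(ii) Suppose that $\kappa(Q)<\infty$, and let $\varepsilon>0$. There are a binary likelihood bounded away from zero and stationary ergodic data with $H=\kappa(Q)+\varepsilon$ for which the filter is not geometrically ergodic.*

Thus a signal gives a geometrically ergodic filter for all likelihoods and data satisfying (B2) and $H<\infty$ if and only if $\kappa(Q)=\infty$.

### 4.3. Examples

#### 4.3.1. Sensors of limited range

Suppose that a distant state produces only background noise, with density $g_\infty$. Put $\Delta_C(y)=\sup_{x\notin C}|\log g(x,y)-\log g_\infty(y)|$.

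**Proposition 8.** *Assume (B1). Suppose that $\log g_\infty(Y_0)$ and $\Delta_\emptyset(Y_0)$ are integrable, and that $\Delta_C(Y_0)\to0$ a.s. as $C$ increases to $\mathsf X$ through compact sets. Then*
$$\ell_\infty(\xi)=\mathrm E^\star\log g_\infty(Y_0)-\kappa(\xi).$$
*Hence the filter is geometrically ergodic if and only if*
$$\ell>\mathrm E^\star\log g_\infty(Y_0)-\kappa(Q).$$

For a random walk on $\mathbb R^d$, we have $\mathrm E_\xi N_n(C)=o(n)$, so $\kappa(Q)=0$ by Jensen's inequality. Its filter is geometrically ergodic exactly when the model fits the data strictly better than background noise alone.

#### 4.3.2. Autoregressions with heavy-tailed noise

In (1), let $a$ be continuous with $|a(x)|\le\alpha|x|+c$ and $0<\alpha<1$. Let $U_t$ have a positive continuous density and a finite moment of order $p$. For $V(x)=1+|x|^p$ we have $\limsup_{|x|\to\infty}QV/V\le\alpha^p$. By (6), $\kappa(\xi)\ge p\log(1/\alpha)$ for every $\xi$ with a finite moment of order $p$.

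Now take $a(x)=\alpha x$ on $\mathbb R$, with Student noise with $p$ degrees of freedom. Then

$$
\kappa(Q)=p\log(1/\alpha).
$$

The lower bound follows by using all moments of order less than $p$.

For the upper bound, start from $\xi_0$ and condition on $|U_1|\ge\alpha^{-n}$. This event has probability at least $c\,\alpha^{pn}$. The variables $X_t-\alpha^{t-1}U_1$, $t\ge1$, are independent of $U_1$ and have bounded moments of order $p/2$. The conditional mean of $N_n(C)$ is therefore bounded in $n$. Jensen's inequality gives $\mathrm E_{\xi_0}e^{-\beta N_n(C)}\ge c'\alpha^{pn}$.

The tolerance of this signal is thus exactly $p\log(1/\alpha)$ nats per observation.

## 5. Proofs

We repeatedly use the following consequence of the ergodic theorem.

**(E)** Let $E$ have positive probability, and let $W_t$ be stationary and integrable. For each $s$, let $s'\le s$ be the last time at which the shifted data belong to $E$. Then, a.s., both $s-s'$ and $\sum_{s'<v\le s}|W_v|$ are $o(n)$, uniformly in $|s|\le n$.

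### 5.1. Proof of Lemma 1

Since $u(0,1)\le\bar g_1$, both $\log u(0,1)$ and $\log\bar g_1$ are integrable. Also,

$$
\prod_{t=1}^nu(t-1,t)\le u(0,n)\le z(0,n)\le\prod_{t=1}^n\bar g_t ,
$$

so $\ell$ is finite. By (2), $\ell\ge\ell\circ T$. The two sides have the same law, so $\ell$ is invariant and hence constant.

(a) Given $\varepsilon>0$, choose $K$ such that
$$E=\{z(0,t)\le Ke^{(\ell+\varepsilon)t}\text{ for all }t\ge0\}$$
has positive probability. With $s'$ as in (E), we get from (2) that

$$
\log z(s,t)\le\log z(s',t)-\sum_{s'<v\le s}\log u(v-1,v)\le\ell\,(t-s)+2\varepsilon n+o(n).
$$

This proves (a) for $z$. The kernels $L_t^-$ satisfy (A1)–(A2) with $\sigma_t/2$ in place of $\sigma_t$, so everything above applies to them too.

(b) By (A3), $\mu L_{0,t}$ dominates a positive multiple of $\nu_t$ for some $t$. So does $\mu L^-_{0,t}$, because $L_v^-\ge L_v/2$. This gives the two lower bounds. Splitting at the first regeneration gives

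$$
\mu L_{a,b}1=\mu R_{a,b}1+\sum_{a<t\le b}(\mu R_{a,t-1}\sigma_t)\,z(t,b). \tag{7}
$$

Here $\mu R_{a,b}1\le\mu L^-_{a,b}1$ and $\mu R_{a,t-1}\sigma_t\le2\mu L^-_{a,t}1$. The upper bound now follows from (a).

(c) The process $\log u$ is superadditive. By Kingman's theorem, both sequences converge a.s. to the same constant $\gamma$, and $\gamma\le\ell$. Splitting at the last regeneration gives $z(0,n)=\sum_{t=0}^nu(0,t)r(t,n)$. By (2) and (a), $\ell\le\max(\gamma,\ell^-)$. Hence $\gamma=\ell$ when $\ell^-<\ell$. ∎

### 5.2. Proof of Proposition 3

*The two ends.* By (3), (7) and Lemma 1(a), the probability that $S$ has no point in $(a,a+\delta n]$ is at most $e^{-\eta\delta n+o(n)}$.

The same estimates give $\mu L_{a,t-1}\sigma_t\le\mu L_{a,t}1\le e^{o(n)}$, uniformly in $t\in(a,b]$. The probability that $S$ is nonempty with last point before $b-\delta n$ is therefore

$$
\sum_{a<t<b-\delta n}\frac{(\mu L_{a,t-1}\sigma_t)\,r(t,b)}{\mu L_{a,b}1}\le e^{\ell^-\delta n+o(n)} .
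$$

*Long excursions.* Let $\eta_0=-\ell^-/2$. Call a time $v$ *regular* if

$$
f(s,t)\le e^{-\eta_0(t-s)}u(s,t)\quad\text{whenever }s\le v\le t\text{ and }t-s>M .
$$

For $s\le0\le t$, Lemma 1 and (2) give

$$
\log f(s,t)\le\ell^-\,(t-s)+o(t-s),\qquad \log u(s,t)\ge\log u(s,0)+\log u(0,t)=o(t-s).
$$

So the probability that $0$ is regular tends to one as $M\to\infty$. Choose $M$ such that this probability exceeds $1-\delta/2$ and $2M^{-1}\log(eM)\le\eta_0\delta/2$.

For large $n$, the interval $[a,b]$ contains at most $\delta n$ irregular times. The excursions containing no regular time therefore have total length at most $\delta n$.

Consider a family of disjoint intervals $(s_i,t_i]$, each longer than $M$ and containing a regular time, with total length at least $\delta n$. By the bridge property, they are all excursions with probability at most
$$\prod_i\frac{f(s_i,t_i)}{u(s_i,t_i)}\le e^{-\eta_0\delta n}.$$
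Such a family is determined by its sets of left and right endpoints, each of size at most $n/M$. There are thus at most $(eM)^{2n/M}\le e^{\eta_0\delta n/2}$ families. A union bound completes the proof of (i).

*Common regenerations.* Take $\delta=1/100$ and the corresponding $M$, which does not depend on $\mu$. Cut $(a,b]$ into blocks of length $2M+1$, discarding a remainder. For a block with centre $v$, put

$$
p_v=\min_{v-M\le s<v<t\le v+M}\frac{u(s,v)u(v,t)}{u(s,t)}>0 .
$$

The sequence $p_v$ is stationary. For a small enough $p>0$ and all large $n$, at most $\delta n/M$ times of $[a,b]$ have $p_v<p$.

Call a block *usable* if $p_v\ge p$ and each of $S,S'$ meets both its first $M$ times and its last $M$ times. If a regeneration set misses $M$ consecutive times, none of these times is $M$-covered. By (i), except with exponentially small probability, the number of usable blocks is at least

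$$
\frac n{3M}-1-\frac{9\delta n}M\ge\frac n{5M}.
$$

Condition on which blocks $S$ and $S'$ meet, and on their first and last points in each block. This determines the usable blocks. The remaining points form independent bridges. The centre of each usable block therefore belongs to $S\cap S'$ with conditional probability at least $p^2$, independently across blocks.

Hence $\mathrm P(S\cap S'=\emptyset)$ is at most $(1-p^2)^{n/(5M)}$ plus an exponentially small term. Lemma 2 gives (ii). ∎

### 5.3. Proof of Theorem 4

**Step 1: sufficiency.** Assume (iii), and normalize so that $\ell=0$.

For $a\le0\le b$, the measures $\nu_a$ and $\nu_{a-1}L_a$ satisfy (3). The upper bounds follow from Lemma 1(a) and $L_a\le2L_a^-$. The lower bounds follow from Lemma 1(c) and $z(a,b)\ge u(a,0)u(0,b)$.

Apply Proposition 3(ii), choosing for each $n$ the interval that maximizes the distance. We obtain a.s. finite $K$ and positive $c$ such that

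$$
\|F_{a,b}(\nu_a)-F_{a-1,b}(\nu_{a-1})\|\le Ke^{-c(b-a)}\qquad(a\le0\le b).
$$

Thus $\Phi_b=\lim_{a\to-\infty}F_{a,b}(\nu_a)$ exists and is stationary. Summing over $a$ proves (i) and shows that $\nu_0$ is forgotten.

If $\ell^-(\mu)<\ell$, then $\mu$ satisfies (3) on $[0,n]$, by (A3) and Lemma 1(c). Comparing it with $\nu_0$ shows that $\mu$ is forgotten.

For any $\mu$, Markov's inequality and the Borel–Cantelli lemma give

$$
\ell^-(\delta_x)\le\ell^-(\mu)\quad\text{for }\mu\text{-almost every }x. \tag{8}
$$

Taking $\mu=\nu_0$ proves (ii).

**Step 2: the stationary limit.** Assume now (i) or (ii), and let $\Phi$ be the corresponding sequence. Put $c_t=\Phi_{t-1}L_t1$, which is positive by (A3).

For probability measures $\phi$ and $\phi'$,

$$
\|F_{s,t}(\phi)-F_{s,t}(\phi')\|\le\frac{2\,\bar g_{s+1}\cdots\bar g_t}{\phi'L_{s,t}1}\,\|\phi-\phi'\|. \tag{9}
$$

To see this, apply $\phi-\phi'$ to $L_{s,t}\{\mathbf 1_A-F_{s,t}(\phi)(A)\}$, whose integral under $\phi$ is zero.

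We claim that $\Phi_t=F_{t-1,t}(\Phi_{t-1})$ a.s. Under (i), this follows from (9) by passing to the limit. Under (ii), inequality (9) shows that the stationary sequence
$$\frac{\|\Phi_n-F_{n-1,n}(\Phi_{n-1})\|}{1+\bar g_n/c_n}$$
tends to zero, so it vanishes.

It follows that $c_1\cdots c_n=\Phi_0L_{0,n}1$. Since $c_t\le\bar g_t$, the ergodic theorem and Lemma 1(b) show that $\log c_0$ is integrable, with $\mathrm E^\star\log c_0\ge\ell$.

By (A2) and (A3), $\Phi_{n-1}(\sigma_n)>0$ for all large $n$. Stationarity then gives

$$
\Phi_{-1}(\sigma_0)>0\quad\text{a.s.} \tag{10}
$$

Say that $\mu$ is *attracted* if $\|F_{0,n}(\mu)-\Phi_n\|$ is exponentially small. We construct a random measure $\nu_0'\le\nu_0$ that is nonzero and attracted with positive probability.

Under (ii), restrict $\nu_0$ to the set
$$\{x:\|F_{0,n}(\delta_x)-\Phi_n\|\le Ke^{-cn}\text{ for all }n\},$$
with deterministic constants $K$ large and $c$ small. The filter started from this restriction is a mixture of the corresponding $F_{0,n}(\delta_x)$, so it satisfies the same bound.

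Under (i), choose $K$ and $c$ such that
$$E=\{\|F_{-n,0}(\nu_{-n})-\Phi_0\|\le Ke^{-cn}\text{ for all }n\}$$
has positive probability. Let $n'\le n$ be the last visit to $E$. By (9) and (E),

$$
\|F_{0,n}(\nu_0)-\Phi_n\|\le2Ke^{-cn'}\prod_{n'<t\le n}\frac{\bar g_t}{c_t}=e^{-cn+o(n)} .
$$

So we may take $\nu_0'=\nu_0$. In both cases, put $\nu'_t=\nu_0'\circ T^t$.

**Step 3: unnormalized convergence.** Divide $L_t$, $\sigma_t$ and $\bar g_t$ by $c_t$. This shifts all rates by the same constant. We now have $\Phi_{t-1}L_t=\Phi_t$, $\ell\le0$ and $\bar g_n=e^{o(n)}$.

If $\mu$ is attracted, then

$$
\left|\frac{\mu L_{0,n}1}{\mu L_{0,n-1}1}-1\right|\le\bar g_n\|F_{0,n-1}(\mu)-\Phi_{n-1}\|
$$

is exponentially small. Therefore

$$
\mu L_{0,n}=h(\mu)\Phi_n+e_n(\mu), \tag{11}
$$

where $0<h(\mu)<\infty$ and the total variation mass $|e_n(\mu)|$ is exponentially small. Applying this to $\nu_0'\le\nu_0$ shows that $\ell=0$.

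**Step 4: necessity.** We show that $\ell^-(\mu)<0$ for every attracted $\mu$. To do so, we kill the chain only at widely spaced times at which the constants in (11) are controlled.

Choose $K\ge1$ and $c>0$ such that the following event has positive probability: $\nu_0'$ is nonzero and attracted, and

$$
K^{-1}\le h(\nu_0')\le K,\qquad |e_n(\nu'_0)|\le Ke^{-cn}\ \ (n\ge0),\qquad \Phi_{-1}(\sigma_0)\ge K^{-1},\qquad \bar g_0\le K .
$$

Let $t_0=0$, and let $t_i$ be the $(Ni)$-th positive time at which this event occurs for the shifted data. The integer $N$ is chosen below. We have $t_{i+1}-t_i\ge N$, and $t_i/i$ has a finite limit.

Put

$$
h_i=h(\nu_0')\circ T^{t_i},\qquad \delta=\frac1{2K^2},\qquad \theta_i=\frac{\delta}{h_i\,\Phi_{t_i-1}(\sigma_{t_i})}\le\frac12\qquad(i\ge1).
$$

Define $\tilde L_{t_i}=L_{t_i}-\theta_i\,\sigma_{t_i}\otimes\nu'_{t_i}$ for $i\ge1$, and $\tilde L_t=L_t$ at all other times. Then $\tilde L_t\ge L_t^-$. It suffices to prove that the mass of $\mu_t=\mu\tilde L_{0,t}$ is exponentially small.

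Let $a_j=\theta_j\mu_{t_j-1}(\sigma_{t_j})\ge0$. Induction on $t$ gives

$$
\mu_t=\mu L_{0,t}-\sum_{j\ge1:\ t_j\le t}a_j\,\nu'_{t_j}L_{t_j,t}.
$$

By (11), for $t_i\le t<t_{i+1}$ we can write $\mu_t=m_i\Phi_t+\rho_t$, where

$$
m_i=h(\mu)-\sum_{j=1}^ia_jh_j,\qquad |\rho_t|\le|e_t(\mu)|+K\sum_{j=1}^ia_je^{-c(t-t_j)}. \tag{12}
$$

Set $w_i=\sum_{j=1}^i2^{j-i}a_j$ and $d_i=|e_{t_{i+1}-1}(\mu)|$. The sequence $d_i$ is exponentially small. Since $t_{i+1}-t_j\ge N(i+1-j)$,

$$
|\rho_{t_{i+1}-1}|\le d_i+\varepsilon_Nw_i ,
$$

where $\varepsilon_N$ is deterministic and tends to zero as $N\to\infty$.

The definition of $\theta_{i+1}$ gives

$$
a_{i+1}h_{i+1}=\delta m_i+\theta_{i+1}h_{i+1}\,\rho_{t_{i+1}-1}(\sigma_{t_{i+1}}).
$$

Using $\sigma_{t_{i+1}}\le K$, we obtain

$$
\begin{aligned}
|m_{i+1}|&\le(1-\delta)|m_i|+K^2(\varepsilon_Nw_i+d_i),\\
w_{i+1}&\le K|m_i|+\tfrac12w_i+K(\varepsilon_Nw_i+d_i).
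\end{aligned}
$$

When $\varepsilon_N$ is replaced by $0$, the matrix of this system is triangular with eigenvalues $1-\delta$ and $1/2$. Fix $N$ so large that its spectral radius is less than one and $e^{-cN}\le1/2$. Then $|m_i|$ and $w_i$ are exponentially small.

By (12), for $t_i\le t<t_{i+1}$,
$$\mu_t(1)\le|m_i|+|e_t(\mu)|+Kw_i .$$
Since $t_i=O(i)$, this is exponentially small in $t$. Hence $\ell^-(\mu)<0=\ell$.

The measure $\Phi_0$ is attracted. Lemma 1(b) therefore gives $\ell^-\le\ell^-(\Phi_0)<\ell$, which is (iii).

**Step 5: the remaining assertions.** Steps 1 and 4, together with Lemma 1(b), give (4). Applying (8) to $\Phi_0$ shows that $\Phi_0$-almost every point is forgotten. The convergence of the log-likelihood follows from (11).

If two stationary sequences a.s. attract a common measure, their distance is stationary and tends to zero. They therefore coincide. In particular, the sequences in (i) and (ii) are the same.

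Finally, let $\tilde\sigma_t\otimes\tilde\nu_t$ be another minorization satisfying (A2)–(A3). The proof of (10) applies to it, so $\Phi_0$ dominates a positive multiple of $\tilde\nu_0$. Hence (ii) holds for this minorization, with the same $\Phi$. ∎

## 6. Proofs of Section 4

**Lemma 9.** *Assume (B1). Let $C$ be compact and let $\delta,A>0$. There is a compact $D\supset C$ such that*
$$J_n(C,D)=\#\{1\le t\le n:X_{t-1}\in C,\ X_t\notin D\}$$
*satisfies $\mathrm P_\xi(J_n(C,D)\ge\delta n)\le e^{-An}$ for all $\xi$ and $n$. Under (B2), $D$ can also be chosen so that, a.s. and for each $\xi$, both the contribution of this event to the likelihood and its posterior probability are at most $e^{-An}$ for large $n$.*

*Proof.* By Scheffé's lemma, $x\mapsto Q(x,\cdot)$ is continuous in total variation. Hence $\epsilon=\sup_{x\in C}Q(x,D^c)$ can be made arbitrarily small. The Markov property and a union bound give $\mathrm P_\xi(J_n\ge\delta n)\le2^n\epsilon^{\delta n}$.

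Under (B2) there is a deterministic $B$ such that, for large $n$, the product $\prod_{t\le n}\sup_xg(x,Y_t)$ is at most $e^{Bn}$ and the likelihood is at least $e^{-Bn}$. The latter bound follows from (A3) and the first display of Section 5.1. Replace $A$ by $A+2B$. ∎

**Proof of Theorem 6.** We use (5) with $D=C_0$ and with $D$ in a fixed increasing sequence of compact sets whose interiors cover $\mathsf X$. Only countably many exceptional null sets are then involved.

For $D=C_0$ we have
$$L_t^-(x,dx')\ge2^{-\mathbf 1_D(x')}L_t(x,dx'),$$
so $\ell_\infty(\xi)\le\ell^-(\hat\xi)$. If the filter is geometrically ergodic and $\xi$ is forgotten, (4) gives $\ell_\infty(\xi)<\ell(\xi)$.

Conversely, suppose that $\ell_{C,\beta}(\xi)<\ell(\xi)$. Choose $\delta,A>0$ with $\ell_{C,\beta}(\xi)+\beta\delta<\ell(\xi)$ and $-A<\ell(\xi)$. Take $D$ from Lemma 9, enlarged to a member of the fixed sequence containing $C_0$.

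Let $N'_n$ count the times $1\le t\le n$ with $(X_{t-1},X_t)\in D\times D$, and put

$$
G(\beta')=\limsup_n\frac1n\log\mathrm E_\xi\Big[e^{-\beta'N'_n}\prod_{t=0}^ng(X_t,Y_t)\Big].
$$

Since $N_n'\ge N_n(C)-1-J_n(C,D)$,
$$G(\beta)\le\max\{\ell_{C,\beta}(\xi)+\beta\delta,\,-A\}<G(0).$$
The function $G$ is nonincreasing, and it is convex by Hölder's inequality. Hence $G(\beta')<G(0)=\ell(\xi)$ for every $\beta'>0$.

For the minorization (5) on $D$,

$$
L_t^-(x,dx')\le\Big(1-\frac{q_D^-}{2q_D^+}\Big)^{\mathbf 1_D(x)\mathbf 1_D(x')}L_t(x,dx').
$$

Thus $\ell^-(\hat\xi)<\ell(\xi)$, and (4) applies.

The last assertion holds because $\hat\xi_0$ is proportional to $\nu_0$ when $D=C_0$, and a geometrically ergodic filter forgets $\nu_0$. ∎

**Proof of Proposition 8.** The assumptions imply (B2). Put
$$W_{C,\beta}(y)=\Delta_C(y)+(\Delta_\emptyset(y)-\beta/2)^+ .$$
For every $x$,

$$
|\log g(x,y)-\log g_\infty(y)|\le W_{C,\beta}(y)+\tfrac\beta2\mathbf 1_C(x).
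$$

Write $\epsilon_{C,\beta}=\mathrm E^\star W_{C,\beta}(Y_0)$. The ergodic theorem gives

$$
-\kappa_{C,3\beta/2}(\xi)-\epsilon_{C,\beta}\le\ell_{C,\beta}(\xi)-\mathrm E^\star\log g_\infty(Y_0)\le-\kappa_{C,\beta/2}(\xi)+\epsilon_{C,\beta}.
$$

Let $C$ increase to $\mathsf X$ and let $\beta\to\infty$. By dominated convergence, $\epsilon_{C,\beta}\to0$. The other terms converge monotonically, which gives the formula for $\ell_\infty(\xi)$. The criterion follows from Theorem 6. ∎

**Proof of Theorem 7.** (i) Let $Z_n^{C,\beta}$ be the expectation in the definition of $\ell_{C,\beta}(\xi)$. Each $g(x,\cdot)$ integrates to one, so

$$
\mathrm E^\star\big[Z_n^{C,\beta}/p_n^\star(Y_0,\dots,Y_n)\big]\le\mathrm E_\xi e^{-\beta N_n(C)} .
$$

By Markov's inequality and the Borel–Cantelli lemma, a.s. for large $n$,

$$
Z_n^{C,\beta}\le n^2\,p_n^\star(Y_0,\dots,Y_n)\,\mathrm E_\xi e^{-\beta N_n(C)} .
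$$

Hence $\ell_{C,\beta}(\xi)\le\ell(\xi)+H(\xi)-\kappa_{C,\beta}(\xi)$. If $H(\xi)<\kappa(\xi)$, it follows that $\ell_\infty(\xi)<\ell(\xi)$, and Theorem 6 applies.

(ii) Let $\mathcal V$ be the set of bounded measurable functions $V\ge0$ that vanish at infinity. It is complete for the uniform distance. For $V\in\mathcal V$, take

$$
g(x,1)=e^{-\varepsilon-V(x)},\qquad g(x,0)=1-g(x,1),\qquad Y_t\equiv1 .
$$

This likelihood is bounded away from zero. Denote the corresponding rate $\ell(\xi_0)$ by $\Lambda(V)$, so that $H=-\Lambda(V)$.

The function $\Lambda$ is $1$-Lipschitz. By Proposition 8, $\Lambda(V)\ge-\varepsilon-\kappa(Q)$, with equality exactly when the filter is not geometrically ergodic. It remains to show that equality is attained.

Ekeland's variational principle (Ekeland, 1974) states that a continuous function $\Lambda$, bounded below on a complete metric space, has a point $V$ such that

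$$
\Lambda(W)\ge\Lambda(V)-\tfrac12\,d(V,W)\qquad\text{for all }W. \tag{13}
$$

Suppose that the filter for this $V$ is geometrically ergodic. Apply Proposition 3(i) to $\nu_0$ on $[0,n]$, with the minorization on $C_0$ and $\delta=1/20$. Let $M$ be the resulting integer.

By Lemma 9, choose compact sets $C_0\subset C_1\subset\dots\subset C_M$ such that
$$J_n(C_j,C_{j+1})\le\delta n/M^2\qquad(0\le j<M),$$
except with exponentially small posterior probability.

The state belongs to $C_0$ at every regeneration time. If $t$ is $M$-covered and $X_t\notin C_M$, then one of the last $M$ transitions goes from some $C_j$ to the complement of $C_{j+1}$. There are therefore at most $\delta n$ such times $t$. At most $4\delta n$ further times are not $M$-covered.

Thus, for some $c>0$ and all large $n$, the posterior probability of $\{N_n(C_M)<3n/4\}$ is at most $e^{-cn}$. It follows that

$$
\Lambda(V+\beta\mathbf 1_{C_M})\le\Lambda(V)-\min\{3\beta/4,\,c\}.
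$$

For small $\beta>0$ this contradicts (13). So the filter for $V$ is not geometrically ergodic, and $H=\kappa(Q)+\varepsilon$. ∎

## References

Atar, R. and Zeitouni, O. (1997). Exponential stability for nonlinear filtering. *Ann. Inst. H. Poincaré Probab. Statist.* **33**.

Del Moral, P. and Guionnet, A. (2001). On the stability of interacting processes with applications to filtering and genetic algorithms. *Ann. Inst. H. Poincaré Probab. Statist.* **37**.

Douc, R., Fort, G., Moulines, E. and Priouret, P. (2009). Forgetting the initial distribution for hidden Markov models. *Stochastic Process. Appl.* **119**.

Douc, R. and Moulines, E. (2012). Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models. *Ann. Statist.* **40**.

Douc, R., Moulines, E. and Ritov, Y. (2009). Forgetting of the initial condition for the filter in general state-space hidden Markov chain: a coupling approach. *Electron. J. Probab.* **14**.

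Ekeland, I. (1974). On the variational principle. *J. Math. Anal. Appl.* **47**.

Giacomin, G. and Toninelli, F. L. (2006). The localized phase of disordered copolymers with adsorption. *ALEA* **1**.

González, F., Akyildiz, Ö. D., Crisan, D. and Míguez, J. (2026). An operator-theoretic analysis of nonlinear filtering under model misspecification. arXiv:2607.11378.

Gurevich, B. M. and Savchenko, S. V. (1998). Thermodynamic formalism for countable symbolic Markov chains. *Russian Math. Surveys* **53**.

van Handel, R. (2009). The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* **37**.

Kendall, D. G. (1959). Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices. In *Probability and Statistics: The Harald Cramér Volume*.

Kleptsyna, M. L. and Veretennikov, A. Yu. (2008). On discrete time ergodic filters with wrong initial data. *Probab. Theory Related Fields* **141**.

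Nummelin, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators*. Cambridge University Press.

Nummelin, E. and Tuominen, P. (1982). Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. *Stochastic Process. Appl.* **12**.

Ocone, D. and Pardoux, E. (1996). Asymptotic stability of the optimal filter with respect to its initial condition. *SIAM J. Control Optim.* **34**.

Sarig, O. (2001). Phase transitions for countable Markov shifts. *Comm. Math. Phys.* **217**.

Whiteley, N. (2013). Stability properties of some particle filters. *Ann. Appl. Probab.* **23**.
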